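\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\be}{\mathbf{e}}

\title{Sharp Random Deletion in Minor-Closed Classes of Binary Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the optimal exponents for random deletion and for counting short circuits in proper minor-closed classes of binary matroids. Fix such a class, and let $M$ be a member with nullity $s$ and minimum circuit size $g$. We prove the following for every $\eps>0$:
\begin{itemize}
\item If each element is kept independently with probability $s^{-(2+\eps)/g}$, then the remaining set is independent with probability tending to one as $s\to\infty$.
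\item For fixed $\alpha\ge1$, the number of circuits of size at most $\alpha g$ is $O(s^{2\alpha+\eps})$.
\end{itemize}
The class affects only the implied constants, and the number $2$ is best possible in both statements. Chandrasekaran, Chekuri, and Zhu analyzed random deletion in regular matroids with the constant $40$, and asked about all proper minor-closed classes. Streit obtained the exponent $2\alpha$ for regular matroids. Both works use Seymour's decomposition, whereas our proof uses no decomposition theorem.
\end{abstract}

\section{Introduction}

Karger~\cite{Ka} proved that, for fixed $\alpha$, a connected graph on $n$ vertices has $O(n^{2\alpha})$ cuts within a factor $\alpha$ of the minimum. Subramanian~\cite{Su} proved a similar bound for cycles. These results count the near-minimum circuits of cographic and graphic matroids. No polynomial bound holds for all binary matroids, which can have exponentially many minimum circuits~\cite{ABV}.

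Regular matroids lie between these extremes. For a regular matroid with $m$ elements, Gurjar, Thierauf, and Vishnoi~\cite{GTV} gave a polynomial bound when $\alpha<3/2$, and Gurjar and Vishnoi~\cite{GV} proved the bound $m^{O(\alpha^2)}$. Chandrasekaran, Chekuri, and Zhu~\cite{CCZ} improved this to $m^{O(\alpha)}$. Their main theorem says that keeping each element with probability $m^{-40/g}$ leaves an independent set with probability at least $1-m^{-5}$, where $g$ is the minimum circuit size. Independently, Streit~\cite{St} proved the bound $(Km)^{2\alpha}$, which by a union bound lowers the constant $40$ to $2+\eps$. His result also covers $1$- and $2$-sums of regular matroids and matroids of bounded size.

All of these proofs for regular matroids reduce the problem to graphs through Seymour's decomposition. This leaves two questions, the first of which was raised in~\cite{CCZ}:
\begin{enumerate}
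\item Does random deletion work in every proper minor-closed class of binary matroids?
\item How does the best exponent depend on the class?
\end{enumerate}
We show that the exponent for graphs is valid in every such class.

\subsection{Our Results}

Throughout the paper, $\cM$ is a proper minor-closed class of binary matroids, and all constants may depend on $\cM$. The \emph{nullity} of a matroid is its number of elements minus its rank.

\begin{theorem}\label{thm:deletion}
Let $0<\gamma<\eps$. Let $M\in\cM$ have nullity $s\ge1$ and minimum circuit size $g$, and let $\bar s\ge\max\{s,2\}$. Form $R$ by keeping each element independently with probability $\bar s^{\,-(2+\eps)/g}$. Then $R$ is independent with probability $1-O_{\gamma,\eps}(\bar s^{\,-\gamma})$.
\end{theorem}

In particular, one may take $\bar s=m$. We derive Theorem~\ref{thm:deletion} from a counting bound. A \emph{cycle} is a disjoint union of circuits, that is, a codeword of the associated binary code.

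\begin{theorem}\label{thm:count}
For all $\alpha\ge1$ and $\eps>0$, there is a constant $K$ such that every $M\in\cM$ with nullity $s\ge1$ and minimum circuit size $g$ has at most $Ks^{2\alpha+\eps}$ cycles of size at most $\alpha g$.
\end{theorem}

Random deletion therefore enumerates short circuits in a time whose exponent does not depend on the excluded minors.

\begin{corollary}\label{cor:enum}
There is an absolute constant $c$ with the following property. For fixed $\cM$ and $\alpha$, the circuits of size at most $\alpha g$ in an $m$-element matroid of $\cM$, given by an independence oracle, can be listed with high probability in time $O(m^{2\alpha+c})$.
\end{corollary}

\paragraph{Optimality.}
Join two vertices by $s+1$ internally disjoint paths of length $g/2$. If edges are kept with probability $s^{-(2+\eps)/g}$, then a circuit survives with probability $\Theta(s^{-\eps})$. If they are kept with probability $s^{-(2-\eps)/g}$, then one survives with probability $1-o(1)$. So neither the constant $2$ nor the exponent of the failure probability can be improved. Theorem~\ref{thm:count} has the optimal exponent when $2\alpha$ is an integer, as one sees by replacing every edge of a cycle of length $2\alpha$ with many parallel edges. Under the Erd\H{o}s girth conjecture, it is optimal for all real $\alpha\ge1$~\cite{St}.

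Our proof uses compactness and gives no explicit value of $K$. We do not know whether $\eps$ can be removed from Theorem~\ref{thm:count}. For regular matroids, Streit's bound in terms of $m$ has no such loss and is uniform in $\alpha$.

\subsection{Overview of Techniques}

In a graph, a path of length less than $g/2$ is determined by its ends, and this is what limits the number of short cycles~\cite{Su}. A member of $\cM$ has no vertices or paths. We show that an extremal random cycle has them anyway.

We first mark a sparse set of elements, so that a typical short cycle is identified by boundedly many marks. The counting bound then follows from an entropy inequality for these marks. In a minimal counterexample to the inequality, repeatedly resampling the cycle through one of its marks gives a walk that quickly forgets its starting point. This walk produces vectors that behave like vertices, in the sense that they can be linked to independent copies. The growth rate theorem implies that no indecomposable set joins three such vertices, since otherwise there is a minor with $r^3$ points and rank $O(r)$. It follows that the marks have a cyclic order in which short intervals are determined by their ends. An averaging argument then proves the inequality.

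\paragraph{Other related work.}
Davies, Hatzel, Knauer, McCarty, and Ueckerdt~\cite{DHKMU} introduced the combination of the growth rate theorem with Haussler's packing lemma, and Lemma~\ref{lem:vc}(1) follows their argument. Our notion of dimension is a probabilistic form of Hrushovski's coarse pseudofinite dimension~\cite{Hr}. The final averaging resembles the random-walk proof of the Moore bound by Alon, Hoory, and Linial~\cite{AHL}. Doubling the girth in rounds, as we do in Section~\ref{sec:deletion}, comes from work on isolation~\cite{FGT,GTV}. The proof of Corollary~\ref{cor:enum} follows the conditional nullity argument of~\cite{CCZ}.

\subsection{Paper Organization}

Section~\ref{sec:prelim} collects the cited results and constructs the marks. Section~\ref{sec:limit} sets up a limit model, and Section~\ref{sec:vertices} defines vertices in it. We prove Theorem~\ref{thm:count} in Section~\ref{sec:count}, and Theorem~\ref{thm:deletion} and Corollary~\ref{cor:enum} in Section~\ref{sec:deletion}.

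\section{Preliminaries}\label{sec:prelim}

\subsection{Growth Rates and Packings}

Fix a binary representation of $M$. We write $x+y$ for the symmetric difference of two sets, $\sigma(x)$ for the sum of the columns in $x$, and $\nu(x)$ for the nullity of $M|x$. Thus $x$ is a cycle exactly when $\sigma(x)=0$.

The duals of the members of $\cM$ also form a proper minor-closed class of binary matroids. The growth rate theorem therefore gives the following.

\begin{theorem}[Geelen, Kung, and Whittle~\cite{GKW}]\label{thm:growth}
There is a constant $K_0$ such that, if $M$ or $M^*$ belongs to $\cM$ and $M$ has rank $r$, then a binary representation of $M$ has at most $K_0(r^2+1)$ distinct columns.
\end{theorem}

\begin{theorem}[Haussler~\cite{Ha}; see {\cite[Lemma 5.14]{Ma}}]\label{thm:packing}
Suppose that a family of subsets of an $m$-set has at most $cj^d$ traces on each set of $j\ge1$ points. If any two members differ in at least $\Delta$ points, where $1\le\Delta\le m$, then the family has $O_{c,d}((m/\Delta)^d)$ members.
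\end{theorem}

By the Sauer--Shelah lemma, Theorem~\ref{thm:packing} applies to families of VC-dimension at most $d$.

\begin{lemma}\label{lem:vc}
Let $M\in\cM$ have minimum circuit size $g$.
\begin{enumerate}
\item Every set $U$ satisfies $\nu(U)\le K_1(|U|/g)^2$, where $K_1$ is a constant.
\item The cycles of size at most $\beta g$ have VC-dimension bounded in terms of $\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), we may assume that $|U|\ge g\ge4$. Let $B$ be a basis of $U$. The fundamental circuits of $U\setminus B$ have traces on $B$ that differ pairwise in at least $g-2$ points. Their traces on $T\subseteq B$ are columns of $(M|U)/(B\setminus T)$, so they number at most $K_0(|T|^2+1)$. Now apply Theorem~\ref{thm:packing}.

For (2), suppose that a set of $2^j$ elements is shattered. Then some $j$ of the cycles give these elements distinct membership patterns. Their union $U$ has nullity $O_\beta(j^2)$ by (1). The pattern of an element of $U$ is determined by its column in a representation of $(M|U)^*$. Hence $2^j-1=O_\beta(j^4)$, which bounds $j$.
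\end{proof}

\subsection{Marks}

Fix $\alpha$ and $\eps$ as in Theorem~\ref{thm:count}, and call a cycle \emph{short} if its size is at most $\alpha g$. Choose an integer $J\ge2$ such that $\eta:=1/J$ satisfies
\begin{equation}\label{eq:eta}
2(1+\eta)(\alpha+\eta)/(1-\eta)<2\alpha+\eps .
\end{equation}

\begin{lemma}\label{lem:marks}
There is an integer $N$ with the following property. Let $M\in\cM$ have nullity $s\ge1$ and minimum circuit size $g$, and put $n:=(1-\eta)\min\{g,N\}/2$. One can choose at most $4\alpha Ns$ elements, called \emph{marks}, and at least half of the short cycles, called \emph{good}, such that:
\begin{enumerate}
\item every good cycle has at most $2n(\alpha+\eta)/(1-\eta)$ marks;
\item if all but at most $\eta g/2$ elements of a nonempty cycle lie in a union of $2J$ good cycles, then that cycle has at least $2n$ marks.
\end{enumerate}
\end{lemma}
\begin{proof}
The union of the short cycles is covered by at most $s$ of them, so it has at most $\alpha gs$ elements. Mark each of these independently with probability $p:=\min\{1,N/g\}$.

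Call a short cycle $C$ good if every set of the form
\[
x=(C\cap q)\setminus(q_1\cup\dots\cup q_{2J}),
\]
where $q,q_1,\dots,q_{2J}$ are cycles of size at most $(2J\alpha+1)g$, has $p|x|\pm\eta pg/(4J)$ marks. These sets have bounded VC-dimension by Lemma~\ref{lem:vc} and the Sauer--Shelah lemma. If $p=1$, then $C$ is good. Otherwise $pg=N$, and uniform convergence~\cite{VC} shows that $C$ is good with probability at least $7/8$ once $N$ is large. By Markov's inequality, some outcome has the required numbers of marks and good cycles.

For (1), take $x=C$. For (2), assign each covered element to the first of the $2J$ good cycles containing it. This gives at least $p(g-\eta g/2)-\eta pg/2=2n$ marks.
\end{proof}

\section{Random Cycles in the Limit}\label{sec:limit}

Suppose that Theorem~\ref{thm:count} fails. Take matroids $M_i\in\cM$ with more than $is_i^{2\alpha+\eps}$ short cycles. Then $s_i\to\infty$, because $M_i$ has only $2^{s_i}$ cycles. Apply Lemma~\ref{lem:marks} to each $M_i$, and pass to an ultraproduct $M$. Now $s$ is infinite, while $J$, $N$, and $n$ are standard. We work in this model until the end of Section~\ref{sec:count}, using only Loeb measure and overspill (see~\cite{Go}).

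\subsection{Dimension and Independence}

All random variables are internal and live on hyperfinite probability spaces. Statements about them are meant almost surely with respect to Loeb measure. Juxtaposition denotes tuples. Define the random quantities
\[
I(A;B\mid Y):=\operatorname{st}\log_s\frac{\Pr(A,B\mid Y)}{\Pr(A\mid Y)\Pr(B\mid Y)},
\qquad
\delta(A\mid Y):=I(A;A\mid Y),
\]
where the probabilities are evaluated at the observed values. We call $\delta(A\mid Y)$ the \emph{dimension} of $A$ over $Y$. We say that $A$ and $B$ are \emph{independent over $Y$} if $I(A;B\mid Y)=0$.

The chain rule holds pointwise. Moreover $I\ge0$, because the displayed ratio is below $s^{-t}$ with probability at most $s^{-t}$. Thus $\delta$ and $I$ obey the basic Shannon inequalities almost surely. If $A$ takes at most $s^t$ values given $Y$, then $\delta(A\mid Y)\le\operatorname{st}t$. In particular, a random mark has dimension at most $1$.

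We use two operations freely.
\begin{itemize}
\item We may \emph{extend} the probability space. For example, a \emph{fresh copy} of $A$ over $Y$ has the same conditional law as $A$ given $Y$, and given $Y$ it is independent of all earlier variables.
\item We may \emph{condition} on an internal event $G$ of positive measure. On $G$, every conditional probability of $G$ is almost surely non-infinitesimal, so $I$ and $\delta$ do not change.
\end{itemize}
Every event of positive measure contains such a $G$. We therefore assume without comment that quantities with finitely many possible values are constant. In the definitions below, auxiliary variables may live on any extension. Each notion then depends only on the joint law of the objects involved, and it survives both operations.

\subsection{Cells and Arcs}

Let $\|x\|$ be $|x|/g$ plus the number of marks in $x$. A random set is \emph{light} if $\|x\|$ is bounded by a standard constant, and \emph{null} if $\|x\|$ is infinitesimal. Null sets contain no marks. If $t$ is null, then $x+t$ is a \emph{version} of the set $x$, and $v+\sigma(t)$ is a \emph{version} of the vector $v$. Inclusions and partitions of light sets are understood up to null sets.

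\begin{definition}[Fixed and Mobile]
A light set or a vector is \emph{fixed over $Y$} if it has a version of dimension $0$ over $Y$. A mark is fixed over $Y$ if it has dimension $0$ over $Y$. A vector is \emph{mobile over $Y$} if it does not become fixed over $Y$ under any conditioning.
\end{definition}

The vectors fixed over $Y$ form a subspace, and the marks of a fixed set are fixed. After conditioning, any given vector is fixed or mobile.

\begin{definition}[Cells and Arcs]
A \emph{cell} is a version of a set obtained from finitely many light random cycles by unions, intersections, and differences. A cell $y$ is
\begin{enumerate}
\item \emph{closed over $Y$} if $\sigma(y)$ is fixed over $Y$;
\item \emph{free over $Y$} if $y\cap S$ is null for every light set $S$ that is fixed over $Y$;
\item an \emph{arc over $Y$} if it is non-null, closed, and free, and each of its closed subcells is almost surely null or all of $y$.
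\end{enumerate}
\end{definition}

In a graph, the model for an arc is a random path whose ends are known from $Y$ and whose interior is not.

\begin{lemma}\label{lem:transfer}
Suppose that $I(A;B\mid Y)\le t$, and that a finite tuple of vectors and light sets is fixed over both $YA$ and $YB$. Then it has a version $Z$ with $\delta(Z\mid Y)\le t$ and $\delta(Z\mid YA)=0$. In particular, if $A$ and $B$ are independent over $Y$, then the tuple is fixed over $Y$.

Moreover, a cell that is free over $Y$ and independent of $B$ over $Y$ is free over $YB$.
\end{lemma}
\begin{proof}
Suppose that $I(A';B'\mid Y)\le t$ and that an internal relation $\mathcal R(A',B')$ holds almost surely. We claim that some function $B^*$ of $YA'$ satisfies $\mathcal R(A',B^*)$ and $\delta(B^*\mid Y)\le t$. For some infinitesimal $\rho$, we have $\Pr(B'\mid YA')\le s^{t+\rho}\Pr(B'\mid Y)$ almost surely. Hence the set $\mathcal R(A',\cdot)$ almost surely has mass at least $s^{-t-\rho}/2$ under the law of $B'$ given $Y$. For each value of $Y$, draw a list of $\lceil s^{t+\rho}\log s\rceil$ samples from this law. The list meets $\mathcal R(A',\cdot)$ almost surely. Fix a choice of lists with this property, and let $B^*$ be the first entry in $\mathcal R(A',\cdot)$.

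For the first assertion, let $A'$ and $B'$ be versions of dimension $0$ over $YA$ and $YB$. Let $\mathcal R$ say that they differ by sets whose norm is below a suitable infinitesimal.

For the last assertion, suppose that the cell $y$ meets a light set $S$ with $\delta(S\mid YB)=0$ in a set that is not null. After conditioning, $\|y\cap S\|\ge1/L$ and $\|S\|\le L$ for a standard $L$. The claim, applied to this relation with $t=0$, contradicts the freeness of $y$ over $Y$.
\end{proof}

\begin{lemma}\label{lem:core}
Let $y$ be a cell.
\begin{enumerate}
\item If a light set $S$ is fixed over $Y$, then so is $y\cap S$.
\item The cell $y$ is the disjoint union of a cell that is fixed over $Y$, called its \emph{core}, and a cell that is free over $Y$, called its \emph{free part}.
\item If $y$ is an arc over $Y$ and is independent of $B$ over $Y$, then it is an arc over $YB$.
\end{enumerate}
\end{lemma}
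\begin{proof}
For (1), we may assume that $y$ is a cycle and that $\delta(S\mid Y)=0$. Apply Lemma~\ref{lem:vc}(2) and Theorem~\ref{thm:packing}, with every mark repeated $g+1$ times. They give a list of $(\log s)^{O(1)}$ sets, depending only on $S$, one of which is within distance $1/\log s$ of $y\cap S$ in the norm $\|\cdot\|$. That set is a version of dimension $0$.

For (2), let $\tau$ be the supremum of $\operatorname{st}\E\|y\cap S\|$ over light sets $S$ fixed over $Y$. By (1), for each standard $j$ there is a random set $T$ with $\|T\|\le\|y\|+1$ and
\[
\E\|T\setminus y\|\le1/j,\qquad \E\|T\|\ge\tau-1/j,\qquad \Pr\bigl[\Pr(T\mid Y)<s^{-1/j}\bigr]\le1/j .
\]
By overspill, there is such a set for some infinite $j$. This $T$ is fixed, and $y\setminus T$ is free by the choice of $\tau$. If $y'$ is a fresh copy of $y$ over $YT$, then $(y\setminus T)\cap y'$ is null by the last argument in Lemma~\ref{lem:transfer}. So $T$ is a version of the cell $y\cap y'$.

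For (3), freeness follows from Lemma~\ref{lem:transfer}. If a subcell $z$ is closed over $YB$, then $\sigma(z)$ is also fixed over $Yy$ by (1). Hence $z$ is closed over $Y$.
\end{proof}

The next lemma is where the minimum circuit size enters.

\begin{lemma}\label{lem:rigid}
\leavevmode
\begin{enumerate}
\item Let $y$ be a cell that is closed over $Y$ and lies in a union of $J$ good cycles. If fewer than $n$ of its marks fail to be fixed over $Y$, then $y$ is fixed over $Y$.
\item Let $U$ be a cell that is free over $Y$. After conditioning, $U$ can be partitioned into finitely many non-null cells such that its closed subcells form the cycle space of a binary matroid on these parts. The circuits of this matroid are arcs. In particular, a free closed cell is a disjoint union of arcs.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), the free part $z$ of $y$ is closed and has fewer than $n$ marks. Suppose, after conditioning, that it is non-null. Choose its version so that $\sigma(z)$ has dimension $0$ over $Y$, and let $z'$ be a fresh copy over $Y\sigma(z)$. Then $z\cap z'$ is null by Lemma~\ref{lem:transfer}. So $z+z'$ is a nonempty cycle with fewer than $2n$ marks, which contradicts Lemma~\ref{lem:marks}(2).

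For (2), let $z_1,\dots,z_d$ be closed subcells whose nonempty sums are all non-null. Choose versions whose column sums have dimension $0$ over $Y$, and take one fresh copy of $(U,z_1,\dots,z_d)$ over $Y$ and these sums. The cycles $z_i+z_i'$ are linearly independent and lie in a set of size $O(g)$. So Lemma~\ref{lem:vc}(1) bounds $d$. Choose $d$ maximal over all extensions and conditionings. Then every closed subcell almost surely agrees with a sum of the $z_i$. Take the non-null regions of their Venn diagram in $U$ as the parts.
\end{proof}

\section{Vertices}\label{sec:vertices}

In this section, $v\equiv v'$ means that $v+v'$ is fixed over $Y$.

\begin{definition}[Vertex]\label{def:vertex}
A random vector $a$ is a \emph{vertex over $Y$} if there are variables $X$ and $b$, independent over $Y$, and an arc $z$ over $YXb$ such that
\begin{enumerate}
\item $a$ is fixed over $YX$;
\item $\beta:=\sigma(z)+a$ is fixed over $Yb$ and mobile over $Y$.
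\end{enumerate}
We call $(b,z)$ a \emph{link} of $a$.
\end{definition}

We may append to $X$ a version of $a$ of dimension $0$ over $YX$, and then replace $(b,z)$ by a fresh copy over $YX$. Doing this for vertices $a_1,\dots,a_h$ gives \emph{fresh links} $(b_j,z_j)$. Let $X$ now consist of all variables defined before these links. Then $X,b_1,\dots,b_h$ are mutually independent over $Y$. By Lemma~\ref{lem:core}(3), each $z_j$ remains an arc over $YXb_1\cdots b_h$ together with the other links.

The following lemma replaces the fact that an edge set of a graph splits into paths and cycles.

\begin{lemma}\label{lem:two}
Let $a_1,\dots,a_h$ be vertices over $Y$, and let $y$ be a cell that is free over $Y$ and satisfies $\sigma(y)\equiv a_1+\dots+a_h$. After conditioning, there are partitions of $y$ into cells $y_t$ and of $\{1,\dots,h\}$ into sets $H_t$, with empty parts allowed, such that
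\[
|H_t|\le2\qquad\text{and}\qquad\sigma(y_t)\equiv\sum_{j\in H_t}a_j .
\]
\end{lemma}
\begin{proof}
Take fresh links $(b_j,z_j)$, and put $b:=b_1\cdots b_h$. The cells $y,z_1,\dots,z_h$ have pairwise null intersections, and their sum is free and closed over $Yb$. Split this sum into arcs over $Yb$.

Let $z$ be one of these arcs. By Lemma~\ref{lem:core}(1), the cell $z\cap z_j$ is closed over $YXb$ together with the other links. Hence it is null or all of $z_j$. So $z=y_t+\sum_{j\in H_t}z_j$ for some $y_t\subseteq y$ and some index set $H_t$. The vector $\sigma(y_t)+\sum_{j\in H_t}a_j$ is fixed over both $YX$ and $Yb$, and hence over $Y$. It remains to show that $|H_t|\le2$.

Suppose that $1,2,3\in H_t$. Add the other $b_j$ to $Y$. By independence, $\beta_1,\beta_2,\beta_3$ remain mobile. After passing to versions and appending variables of dimension $0$, we may assume that
\[
\sigma(z)=\beta_0+\beta_1+\beta_2+\beta_3
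\]
holds exactly, where $\beta_0$ is a function of $Y$ and $\beta_j$ is a function of $b_j$ for $j=1,2,3$.

Let $r$ be a large standard integer. Replace $b_1$ by $r$ fresh copies over $Yb_2b_3$. Then replace $b_2$ by $r$ fresh copies over $Yb_3$ and the copies of $b_1$. Finally, replace $b_3$ by $r$ fresh copies over $Y$ and all earlier copies. The $3r$ copies are mutually independent over $Y$, and each transversal $\tau\in[r]^3$ has the original joint law with $Y$. For every $\tau$, draw $z_\tau$ independently from the conditional law of $z$ given $Y$ and that transversal. By Lemma~\ref{lem:core}(3), the cell $z_\tau$ is an arc over $Y$, all $3r$ copies, and all the other $z_{\tau'}$.

The vectors $\sigma(z_\tau)$ span a space of dimension at most $3r+1$. Almost surely, no two of them differ by the column sum of a null set. Otherwise, after conditioning, some copy of a $\beta_j$ would be fixed over $Y$ and the other $3r-1$ copies. It would then be fixed over $Y$ by Lemma~\ref{lem:transfer}, although it is mobile.

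The set $U:=\bigcup_\tau z_\tau$ contains boundedly many cycles, by Lemma~\ref{lem:vc}(1). Since $z_\tau$ is an arc over the others, each of these cycles meets it in a null set or in all but a null set. So we can choose $f_\tau\in z_\tau$ outside all these null sets and outside every other $z_{\tau'}$. Contract all elements of $M|U$ except the $f_\tau$. If $\sum_{\tau\in T}\sigma(z_\tau)=0$, then $\{f_\tau:\tau\in T\}$ is a cycle of this minor. So the minor has rank at most $3r+1$. Conversely, a cycle $\{f_\tau,f_{\tau'}\}$ would come from a cycle of $M$ that differs from $z_\tau+z_{\tau'}$ by a null set, which we have just excluded. So the minor has $r^3$ distinct columns. For large $r$, this contradicts Theorem~\ref{thm:growth}.
\end{proof}

\section{Counting Short Cycles}\label{sec:count}

Put $\lambda:=(1+\eta)/n$. An \emph{instance} is a pair $(x,Y)$ in which $x$ is a cell that lies in a random good cycle and is closed over $Y$. If $\be=(e_1,\dots,e_k)$ lists the marks of $x$, then the \emph{excess} of the instance is
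\[
\Psi(x\mid Y):=\delta(\be\mid Y)-\lambda\sum_{i=1}^k\delta(e_i\mid Y).
\]

\begin{theorem}\label{thm:entropy}
Every instance satisfies $\Psi(x\mid Y)\le0$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:count} from Theorem~\ref{thm:entropy}]
Let $x$ be a uniformly random good cycle, and let $Y$ be constant. Distinct good cycles have distinct sets of marks by Lemma~\ref{lem:marks}(2), so $\delta(\be)\ge2\alpha+\eps$. On the other hand, Lemma~\ref{lem:marks}(1) and~\eqref{eq:eta} give $\lambda\sum_i\delta(e_i)\le\lambda k<2\alpha+\eps$. This contradicts Theorem~\ref{thm:entropy}.
\end{proof}

\subsection{A Minimal Counterexample}

Suppose that Theorem~\ref{thm:entropy} fails. Let $k$ be the least number of marks in an instance whose excess is positive with positive probability. From now on, instances have $k$ marks. Let $\psi\in(0,k]$ be the supremum of all standard $t$ such that some instance has $\Psi\ge t$. Since we may condition, every instance has $\Psi\le\psi$. Call an instance \emph{$t$-extremal} if $\Psi\ge\psi-t$.

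\begin{lemma}\label{lem:minimal}
Let $(x,Y)$ be an instance.
\begin{enumerate}
\item If $\Psi(x\mid Y)>0$, then every subcell of $x$ that is closed over $Y$ contains all of the marks or none, and the core of $x$ contains none. Moreover, $k\ge n$.
\item If $(x,Y)$ is $t$-extremal, then every variable $Z$ satisfies
\[
\lambda\sum_iI(e_i;Z\mid Y)\le I(\be;Z\mid Y)+t
\qquad\text{and}\qquad
\Psi(x\mid YZ)\ge\psi-t-I(\be;Z\mid Y).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
If $y\subseteq x$ is closed, then so is $x\setminus y$, and $\Psi(x\mid Y)\le\Psi(y\mid Y)+\Psi(x\setminus y\mid Y)$. By the minimality of $k$, one of the two cells contains all the marks. The core is closed, and it cannot contain all the marks because $\delta(\be\mid Y)>0$. Lemma~\ref{lem:rigid}(1) now gives $k\ge n$. Part (2) follows from
\[
\Psi(x\mid Y)-I(\be;Z\mid Y)+\lambda\sum_iI(e_i;Z\mid Y)=\Psi(x\mid YZ)\le\psi .\qedhere
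\]
\end{proof}

Put $\xi:=\psi/(J+2)^2$ and $\zeta:=(J+1)\xi$.

\subsection{Finding Vertices}

\begin{lemma}\label{lem:cut}
There are a $(\xi+\zeta)$-extremal instance $(x,Y)$, with $x$ free over $Y$, and a subcell $y\subseteq x$ with the following properties. The cell $y$ contains some but not all of the marks, and $\sigma(y)$ is a sum of vertices over $Y$ and a vector fixed over $Y$.
\end{lemma}
\begin{proof}
Start with a $\xi$-extremal instance $(x^0,Y_0)$. All notions in this proof are taken over $Y_0$, which we omit from the notation.

\emph{The walk.} Let $f_0$ be a mark of $x^0$. For $l\ge1$, let $x^l$ be a fresh copy of $x^{l-1}$ over $f_{l-1}$, and choose a mark $f_l$ of $x^l$. Every $x^l$ is $\xi$-extremal. Let $Q$ be any tuple of earlier variables. By Lemma~\ref{lem:minimal}(2) and $\lambda k\ge1+\eta$, we can choose $f_l$ so that
\[
I(f_l;Q)\le\frac{I(f_{l-1};Q)+\xi}{1+\eta}.
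\]
This recurrence has fixed point $J\xi$, so finitely many steps bring $I(f_l;Q)$ below $\zeta$. Doing this three times gives $0<l_1<l_2<l_3$ such that, with $e:=f_0$, $c:=f_{l_2}$, and $b:=f_{l_3}$,
\begin{equation}\label{eq:mix}
I(f_{l_1};e)\le\zeta,\qquad I(c;x^0\cdots x^{l_1})\le\zeta,\qquad I(b;x^0\cdots x^{l_2})\le\zeta .
\end{equation}
The past $P:=x^0\cdots x^{l_2}$ and the future $F:=x^{l_2+1}\cdots x^{l_3}$ are independent over $c$. Put $W:=x^1\cup\dots\cup x^{l_3}$ and $W_1:=x^1\cup\dots\cup x^{l_2}$.

\emph{Arcs between the two ends.} Let $D$ be the core of $W$ over $eb$. By Lemma~\ref{lem:rigid}(2), the cell $W\setminus D$ contains finitely many arcs over $eb$. For each such arc $z$, put
\[
a_z:=\sigma(z\cap W_1)\qquad\text{and}\qquad\beta_z:=\sigma(z\setminus W_1).
\]
The vector $a_z$ is fixed over $P$ and over $eF$, and hence over $ec$. The vector $\beta_z$ is fixed over $F$ and over $Pb$, and hence over $cb$. For the same reason, $D\setminus W_1$ is fixed over $cb$.

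Call $z$ \emph{crossing} if $\sigma(z)$ is mobile over $ec$. After conditioning, $\sigma(z)$ is fixed over $ec$ for all other arcs. If $z$ is crossing, then $a_z$ is a vertex over $c$. Indeed, $e$ and $b$ are independent over $c$, and $\beta_z$ is mobile over $c$. For the link, take a fresh copy of $z$ over $eb$ and a version of $\sigma(z)$ of dimension $0$ over $eb$. This copy is an arc over $ceb$ by Lemma~\ref{lem:core}(3).

Consider the tuple consisting of $D\cap W_1$ and the sums $\sigma(z)$ of the arcs that are not crossing. It is fixed over both $eb$ and $P$, and $I(b;P\mid e)\le\zeta$. By Lemma~\ref{lem:transfer}, it has a version $Z$ with $\delta(Z\mid e)\le\zeta$ and $\delta(Z\mid eb)=0$. Put $Q:=eZ$. For $l>l_1$, we have $I(x^l;Q)\le2\zeta$ by~\eqref{eq:mix}, and therefore
\begin{equation}\label{eq:late}
\Psi(x^l\mid Q)\ge\psi-\xi-2\zeta>0 .
\end{equation}

\emph{The component of the far end.} Let $W'$ be the free part of $W$ over $Q$. It contains $b$, by~\eqref{eq:late} and Lemma~\ref{lem:minimal}(1). It avoids $e$ and $D\cap W_1$. Consider the finite matroid that Lemma~\ref{lem:rigid}(2) gives on $W'$ over $Q$, and let $\Gamma$ be its connected component containing $b$. Each $x^l\cap W'$ is a cycle of this matroid, and hence so is $x^l\cap\Gamma$.

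Let $l\le l_3$ be the largest index with $f_{l-1}\notin\Gamma$, and put $y:=x^l\cap\Gamma$. This cell is closed over $Q$, and it contains $f_l$ but not $f_{l-1}$. By~\eqref{eq:late} and Lemma~\ref{lem:minimal}(1), we must have $l\le l_1$. So $(x^l,Y_0c)$ is $(\xi+\zeta)$-extremal by~\eqref{eq:mix}.

The circuits through $b$ span the cycle space of $\Gamma$. To see this, let $q$ be a circuit avoiding $b$, and choose a circuit $q'\ni b$ that meets $q$, with $q'\setminus q$ minimal. A circuit of $q+q'$ through $b$ meets $q$, so it contains $q'\setminus q$ by minimality. Its complement in $q+q'$ is a cycle properly contained in $q$, and is therefore empty. Thus $q=q'+(q+q')$ is a sum of two circuits through $b$.

It follows that $y$ is a sum of arcs $q$ over $Q$ that contain $b$. Each $q\setminus D$ is closed over $eb$, so it splits into arcs $z$ over $eb$. These are proper subcells of $q$, because they avoid $b$. Hence they are not closed over $Q$, and so they are crossing. Also, $q\cap D\subseteq D\setminus W_1$ is fixed over $cb$. Consequently, $\sigma(y)$ differs from a sum of vertices $a_z$ by a vector fixed over $cb$. This difference is also fixed over $P$, and hence over $c$.

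Finally, put $Y:=Y_0c$, and remove the core of $x^l$ over $Y$ from both $x^l$ and $y$. This core has no marks, so we obtain the required instance.
\end{proof}

\subsection{Arranging the Marks in a Cycle}

Fix $(x,Y)$ and $y$ as in Lemma~\ref{lem:cut}. For the rest of this section, all notions are taken over $Y$, which we omit. A \emph{trail} is a partition of $x$ into cells $y_1,\dots,y_r$, called \emph{pieces}, together with vectors $a_0,\dots,a_r=a_0$, each a vertex or zero, such that $\sigma(y_i)\equiv a_{i-1}+a_i$. We call $a_{i-1}$ and $a_i$ the left and right \emph{ends} of $y_i$. We also require that at least two pieces contain marks.

To obtain a trail, apply Lemma~\ref{lem:two} to $y$ and to $x\setminus y$ with the same list of vertices. Every index in the list is used by one part of $y$ and one part of $x\setminus y$. So the parts form cycles and paths, and we regard the paths as ending at $0$. The union of each cycle or path is closed. By Lemma~\ref{lem:minimal}(1), one of them contains all the marks. We replace $x$ by this union, which does not change the excess.

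\begin{lemma}\label{lem:split}
Let $w$ be a piece of a trail with ends $a,a'$, and let $f$ be a mark of $w$. After conditioning, $w$ can be split into three consecutive pieces such that the middle one contains $f$ and has both ends fixed over $f$.
\end{lemma}
\begin{proof}
Let $w'$ be the free part of $w$ over $f$, so $f\notin w'$. Take fresh links $(b,z)$ and $(b',z')$ of $a$ and $a'$. If an end is zero, then we omit its link, and use an empty piece with both ends zero on that side. The cell $w'+z+z'$ is free and closed over $fbb'$. Split it into arcs. As in Lemma~\ref{lem:two}, each link lies in a single arc.

Suppose first that the links lie in different arcs, $z+w_1$ and $z'+w_3$. The vector $u:=a+\sigma(w_1)$ is fixed over $fbb'$. It is also fixed over the variables that precede the links. By Lemma~\ref{lem:transfer}, it is fixed over $f$. Since $z+w_1$ is closed over $fb$ and is an arc over $fbb'$, it is an arc over $fb$. So $u$ is a vertex with link $(b,z+w_1)$. The same reasoning applies to $u':=a'+\sigma(w_3)$. The pieces $w_1$, $w\setminus(w_1\cup w_3)$, and $w_3$, with ends $a,u,u',a'$, are as required.

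Suppose instead that $z+z'+w_1$ is an arc. As before, $v:=a+a'+\sigma(w_1)$ is fixed over $f$. It is a vertex with link $(bb',z+z'+w_1)$, because $\beta+\beta'$ is mobile by independence. Apply Lemma~\ref{lem:two} to $w_1$ and the list $a,a',v$, and let $w_0\subseteq w_1$ be the part that uses $a$. If $\sigma(w_0)\equiv a$ or $\sigma(w_0)\equiv a+v$, then $z+w_0$ is a proper closed subcell of the arc, which is impossible. So $\sigma(w_0)\equiv a+a'$. Then $w\setminus w_0$ is closed and contains $f$, but it does not contain all the marks. This contradicts Lemma~\ref{lem:minimal}(1).
\end{proof}

A \emph{block} is a piece that contains a mark.

\begin{lemma}\label{lem:blocks}
After conditioning, there is a trail in which every block, and both of its ends, are fixed over each mark of that block.
\end{lemma}
\begin{proof}
Choose a trail with as many blocks as possible, over all extensions and conditionings. Then Lemma~\ref{lem:split} always leaves all the marks of a block in the middle piece.

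Fix a block. Apply Lemma~\ref{lem:split} to each of its marks in turn, and then make a second such pass. Let $u$ be the left end of the block between the two passes. For a mark $f$, let $u_1$ and $u_2$ be the left ends produced by its two applications. The pieces between $u_1$ and $u_2$ form a cell that has no marks and is closed over $f$. This cell is fixed over $f$ by Lemma~\ref{lem:rigid}(1). So is its subcell between $u_1$ and $u$, and hence so is $u$. The right end is handled in the same way. We keep the result of the first pass for every block.

By Lemma~\ref{lem:rigid}(1), it remains to show that every block $B$ has fewer than $n$ marks. Suppose not. Let $d\le1$ be the infimum of all $t$ such that, after some conditioning, $\sigma(B)$ has a version of dimension at most $t$. Take a version $Z$ with $\delta(Z)\le d+\xi$. For every mark $f\in B$, the vector $\sigma(B)$ is fixed over both $f$ and $Z$. So Lemma~\ref{lem:transfer} gives $I(f;Z)\ge d$. By Lemma~\ref{lem:minimal}(2),
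\[
(1+\eta)d\le(d+\xi)+(\xi+\zeta),
\]
and hence $d\le J(J+3)\xi$. The same lemma now gives $\Psi(x\mid Z)\ge\psi-(J+1)(J+3)\xi>0$. However, $B$ is closed over $Z$ and contains some but not all of the marks. This contradicts Lemma~\ref{lem:minimal}(1).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:entropy}}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
Take the trail of Lemma~\ref{lem:blocks}. Renumber the marks as $e_i$, for $i\in\mathbb Z/k$, block by block along the trail. A uniformly random $k$-coloring of $M$ gives each $e_i$ the color $i$ with probability $k^{-k}$. By fixing a coloring and conditioning, we may assume that $e_i$ always has color $i$.

Let $v_i$ be the left end of the block containing $e_i$. If $e_i$ is the last mark of its block, let $p_i$ be the union of that block with the pieces between it and the next block. Otherwise, let $p_i:=\emptyset$. Then $v_i$ is fixed over $e_i$, and $\sigma(p_i)\equiv v_i+v_{i+1}$. For reals $\theta\le\theta'$, write $e(\theta):=e_{\lfloor\theta\rfloor}$ and $e[\theta,\theta']:=(e_{\lfloor\theta\rfloor},\dots,e_{\lfloor\theta'\rfloor})$.

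\emph{Short intervals are fixed over their ends.} Fix $\theta$, and put $\theta_j:=\theta+jn/J$. Let the first of $J$ copies of the trail be the trail itself. Obtain copy $j+1$ as a fresh copy of copy $j$ over the marks in the block of $e(\theta_j)$ and a version of $v_{\lfloor\theta_j\rfloor}$. We choose this version so that all these variables have dimension $0$ over $e(\theta_j)$. With superscripts indicating the copies, put
\[
p:=\sum_{j=1}^J\ \sum_{\lfloor\theta_{j-1}\rfloor\le i<\lfloor\theta_j\rfloor}p_i^j .
\]
The sum $\sigma(p)$ telescopes, so $p$ is closed over the two end marks $e^1(\theta)$ and $e^J(\theta+n)$.

The index $i$ takes at most $\lceil n\rceil\le k$ values. So the marks contributing to $p$ have different colors, and none of them cancel. The marks of the initial block are fixed over $e^1(\theta)$. All other marks of $p$ have indices strictly between $\lfloor\theta\rfloor$ and $\lfloor\theta+n\rfloor$, so there are fewer than $n$ of them. By Lemma~\ref{lem:rigid}(1), $p$ is fixed over the two end marks. Every entry of $e^j[\theta_{j-1},\theta_j]$ lies in $p$ or in the block of $e^J(\theta+n)$. Hence these entries are fixed over the two end marks, and the chain rule gives
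\begin{equation}\label{eq:window}
\sum_{j=1}^J\delta\bigl(e^j[\theta_{j-1},\theta_j]\bigm|e^j(\theta_{j-1})\bigr)\le\delta\bigl(e^J(\theta+n)\bigr).
\end{equation}
The same argument, with the original trail in place of every copy, shows that $e[\theta-n,\theta]$ is fixed over its two end marks. Therefore
\begin{equation}\label{eq:close}
\delta(\be)=\delta\bigl(e[\theta,\theta+k-n]\bigr).
\end{equation}

\emph{Averaging.} Let $\theta$ be uniform in $[0,k)$, and define
\[
h:=\E\,\delta(e(\theta))=\frac1k\sum_i\E\,\delta(e_i),
\qquad
\phi(\ell):=\E\,\delta\bigl(e[\theta,\theta+\ell]\bigm|e(\theta)\bigr).
\]
The function $\phi$ is nondecreasing and subadditive. All the copies have the same law, so~\eqref{eq:window} gives $\phi(n/J)\le h/J$. By~\eqref{eq:close} and $k\ge n$,
\[
\E\,\delta(\be)=h+\phi(k-n)\le h+\Bigl\lceil\frac{(k-n)J}{n}\Bigr\rceil\frac hJ\le\Bigl(\frac kn+\eta\Bigr)h\le\lambda kh .
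\]
Thus the expected excess is at most $0$. This is a contradiction, because the excess is at least $\psi-\xi-\zeta>0$ almost surely.
\end{proof}

\section{Random Deletion and Enumeration}\label{sec:deletion}

We now return to finite matroids.

\begin{proof}[Proof of Theorem~\ref{thm:deletion}]
Put $\theta:=(\eps-\gamma)/4$ and $A:=4(5+\gamma)/\theta$. We generate $R$ in independent rounds. Round $0$ keeps an element with probability $\bar s^{\,-(2+\gamma+3\theta)/g}$. Round $i\ge1$ keeps it with probability $\bar s^{\,-(5+\gamma)i/(2^{i-1}Ag)}$. Since $\sum_{i\ge1}i/2^{i-1}=4$, the product of these probabilities is $\bar s^{\,-(2+\eps)/g}$.

Let $\beta\ge1$. By Theorem~\ref{thm:count}, there are $O(\bar s^{\,2\beta+3\theta})$ circuits with size in $[\beta g,(\beta+\theta)g]$. Each of them survives round $0$ with probability at most $\bar s^{\,-2\beta-3\theta-\gamma}$. Boundedly many such intervals cover $[g,Ag]$. So, except with probability $O(\bar s^{\,-\gamma})$, round $0$ destroys every circuit of size at most $Ag$.

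Suppose that no circuit of size at most $2^{i-1}Ag$ remains before round $i$. The current restriction belongs to $\cM$ and has nullity at most $s$. By Theorem~\ref{thm:count}, it has $O(\bar s^{\,5})$ circuits of size at most $2^iAg$, with a constant that does not depend on $i$. The probability that one of them survives round $i$ is $O(\bar s^{\,5-(5+\gamma)i})=O(\bar s^{\,-\gamma i})$. Summing over $i$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:enum}]
We try every possible value of $g$, so we may assume that it is known. Sample $R$ as in Theorem~\ref{thm:deletion}, with $\bar s=m$, $\eps=1/\alpha$, and $\gamma=\eps/2$. A given circuit $C$ of size at most $\alpha g$ survives with probability at least $m^{-2\alpha-1}$, independently of $X:=R\setminus C$.

Let $L$ be a constant with $3\alpha\sqrt{K_1/L}\le\gamma/2$. If $(M/X)|C$ has nullity at least $L$, then by Lemma~\ref{lem:vc}(1) it has a circuit of size at most $\gamma g/6$. Given $X$, this circuit survives with probability at least $m^{-\gamma/2}$, and then $R$ is dependent. By Theorem~\ref{thm:deletion}, such sets $X$ therefore have probability $O(m^{-\gamma/2})$. Moreover, $X$ is independent with probability $1-O(m^{-\gamma})$.

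So, for large $m$, we have $C\subseteq R$ and $\nu(R)<L$ with probability at least $m^{-2\alpha-1}/2$. When $\nu(R)<L$, we list the circuits in $R$ by testing the fewer than $2^L$ sums of fundamental circuits. By Theorem~\ref{thm:count}, $O(m^{2\alpha+1}\log m)$ samples find all the required circuits with high probability.
\end{proof}

\end{document}
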